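\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[round,semicolon]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hT}{\widehat{\mathcal{T}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{How Many Hidden Preferences Can Choices Reveal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An AI agent that chooses for someone else may be mixing several objectives. If each objective is a Luce rule, do choice probabilities reveal the objectives and their weights? Existing results cover two objectives. I treat any number $k$, in two settings. When binary choices among $N$ alternatives are observed along an arbitrary graph, the parameters are generically determined up to finitely many possibilities if and only if the graph has $k$ edge-disjoint spanning trees and at least $kN-1$ edges. When all menus are observed, the condition is $k\le 2^{N-1}-\lceil(2^N-2)/N\rceil$. In both settings, the parameters are generically unique up to labels for every $k$ below the maximum.
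\end{abstract}

\section{Introduction}

An auditor who wants to know whose interests an AI agent serves often has little to go on except its choices. \citet{sul} proposes to read those choices as a mixture of two Luce rules, one for the human principal and one for the agent. The weight on the principal measures compliance, and the distance between the two utilities measures misalignment. He shows that with four or more alternatives, the agent's choices from all menus generically reveal both utilities and the weight, up to exchanging their labels.

Two features of this result limit its use. An agent may answer to a user, an operator and a developer, and it may have several objectives of its own, so two components need not be enough. Moreover, an auditor rarely sees all menus. Preference data for language models usually consist of binary comparisons, and most pairs are never compared. The auditor therefore needs to know how many objectives a given collection of menus can disentangle. The same question arises for a population of annotators or consumers with latent types.

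I study this question for the mixture
\begin{equation}\label{eq:model}
\rho(x,S)=\sum_{t=1}^k\alpha_t\,\frac{u_t(x)}{\sum_{y\in S}u_t(y)},
\end{equation}
in which the weights $\alpha_t$ and the utilities $u_t$ over $N$ alternatives are all unknown. The \emph{capacity} $\kappa$ of a collection of menus is the largest $k$ for which the choice probabilities generically leave only finitely many parameter values. With more than $\kappa$ types they leave a continuum.

The main result gives the capacity of every collection of binary menus. View the observed pairs as the edges $E$ of a graph $G$, and let $\tau(G)$ be the largest number of edge-disjoint spanning trees in $G$. Theorem~\ref{thm:pair} shows that
\[
\kappa=\min\Bigl\{\tau(G),\ \Bigl\lfloor\frac{|E|+1}{N}\Bigr\rfloor\Bigr\}.
\]
In words, each type needs a spanning tree of its own, and each free weight needs one more comparison, which may be placed anywhere. For one type this is the familiar requirement that the graph be connected. The weights alone obey an exact criterion as well. In the two-type model, compliance is determined up to finitely many values if and only if the graph is not a union of two forests.

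The second result concerns the setting of \citet{sul}, in which every menu is observed. Theorem~\ref{thm:full} shows that
\[
\kappa=2^{N-1}-\Bigl\lceil\frac{2^N-2}{N}\Bigr\rceil .
\]
The capacity is $4$ with four alternatives and $409$ with ten. In both settings, every $k<\kappa$ is generically identified uniquely, up to labels. At $k=\kappa$ uniqueness can fail, and I do not characterize when it holds. For randomly sampled comparisons, however, the results give the exact moment at which uniqueness begins.

Earlier work on identifying \eqref{eq:model} from menu variation concerns $k=2$. \citet{ckt} treat equal weights and point to more components as a challenge. \citet{tang} allows unequal weights. The closest result is due to \citet{zhang}, who prove generic identification of two types from all pairs when $N\ge5$ and from all triples when $N\ge4$. Their method checks a fixed polynomial system by computer algebra. Results for general $k$ use richer data: full rankings \citep{zhao}, several comparisons by the same individual \citep{oh}, or continuous covariates \citep{fox}. \citet{chid} stress that binary comparisons can fail to reveal heterogeneous preferences. Theorem~\ref{thm:pair} says exactly when they do so locally for a generic finite mixture.

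The methods come from rigidity theory and the geometry of secant varieties, a connection developed by \citet{cmnt}. Tree packing characterizes the rigidity of body-and-bar frameworks \citep{tay}, and \citet{mst} ask in general when the algebraic dependencies of a mixture are given by a matroid union. Such counts are not automatic, and they fail for Euclidean distances. The main new steps here are a linear independence theorem for products of logistic densities along trees, an argument that adds the unknown weights at no further cost, and a degeneration along complementary menus. I borrow the stationarity argument of \citet{adl}, in the form presented by \citet{bc}. The step from finiteness to uniqueness rests on a theorem of \citet{mm}.

Section~\ref{sec:model} sets up the model and relates the two notions of identification. Sections~\ref{sec:pair} and~\ref{sec:full} treat pairwise and complete data. Section~\ref{sec:conc} notes what remains open.

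\section{The Model}\label{sec:model}

There is a finite set $X$ of $N\ge3$ alternatives. A \emph{domain} $\cM$ is a collection of subsets of $X$, called menus. For $u:X\to\mathbb R_{++}$, write $u(S)=\sum_{x\in S}u(x)$, and let $\rho^u(x,S)=u(x)/u(S)$ be the associated \citet{luce} rule.

\begin{definition}[Luce Mixture]
A {\bf mixture of $k$ types} consists of weights $\alpha_1,\dots,\alpha_k\ge0$ summing to one and utilities $u_1,\dots,u_k$, each normalized to equal one at a fixed alternative. Its data on $\cM$ are
\[
\Phi(\alpha,u_1,\dots,u_k)=\Bigl(\sum_t\alpha_t\rho^{u_t}(x,S)\Bigr)_{x\in S\in\cM}.
\]
Its {\bf identified set} is the set of mixtures of $k$ types with the same data.
\end{definition}

The case $k=2$ is the Luce Alignment Model (LAM) of \citet{sul}. The parameter space has dimension $kN-1$. A statement holds \emph{generically} if it holds outside a proper algebraic subset of the parameters. Such a subset has measure zero.

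\begin{definition}[Identification]
A domain {\bf locally identifies} $k$ types if the identified set is generically finite. It {\bf identifies} $k$ types if the identified set generically consists of the $k!$ relabelings of the mixture. Its {\bf capacity} $\kappa$ is the largest $k$ that it locally identifies, or zero if there is none.
\end{definition}

Since $\Phi$ is rational, its Jacobian has the same generic rank over positive and over complex parameters, and I use complex parameters freely. If that rank is $kN-1$, the generic complex fiber is finite, so $k$ types are locally identified. If it is smaller, the constant rank theorem puts a continuum inside the generic identified set. The image of the Jacobian is spanned by the derivatives of the rules $\rho^{u_t}$ and by their differences. Full rank for $k$ types thus implies full rank for fewer, and $\cM$ locally identifies $k$ types exactly when $k\le\kappa$.

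To obtain uniqueness I use two published results. Let $V$ be an irreducible complex projective variety of dimension $n$, regarded inside its linear span. Let $\operatorname{Sec}_kV$ be the closure of the union of the spans of $k$ points of $V$. The \emph{Gauss map} sends a smooth point of $V$ to its projective tangent space.
\begin{itemize}
\item \citet[Theorem 1.5]{mm}. If the Gauss map is generically finite and $\dim\operatorname{Sec}_{k+1}V=(k+1)(n+1)-1$, then a general point of $\operatorname{Sec}_kV$ lies on exactly one $(k-1)$-plane spanned by $k$ points of $V$.
\item The trisecant lemma \citep[see][]{cc}. If $V$ has codimension at least $k$, the span of $k$ general points of $V$ contains no other point of $V$.
\end{itemize}

\begin{proposition}[From Finiteness to Uniqueness]\label{prop:global}
Suppose the binary menus in $\cM$ form a connected graph on $X$ in which every edge lies on a cycle. Then $\cM$ identifies $k$ types for every $k<\kappa$.
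\end{proposition}

\begin{proof}
Let $V$ be the closure of the set of points $[1:\rho^u]$. Because the graph is connected, $\rho^u$ determines $u$, and $\dim V=N-1$.

I first check the Gauss map. Orient a cycle $\Gamma$ and put $p_e=\rho^u(x,\{x,y\})$ for its edges $e=xy$. Moving $\log u$ in the direction $w$ changes $p_e$ at the rate $\dot p_e=p_e(1-p_e)(w_x-w_y)$. These rates fill the hyperplane $\sum_{e\in\Gamma}\dot p_e/(p_e(1-p_e))=0$. The tangent space therefore determines the ratios of the numbers $p_e(1-p_e)$ along $\Gamma$.

If $w$ is in the kernel of the differential of the Gauss map, these ratios are stationary. That is, $(1-2p_e)(w_x-w_y)$ takes a common value $\lambda$ on $\Gamma$. Summing $w_x-w_y$ around the cycle gives $\lambda\sum_{e\in\Gamma}(1-2p_e)^{-1}=0$. The summands have different poles, so $\lambda=0$ at generic $u$. Hence $w$ is constant on each cycle, and so on $X$. The Gauss map is generically finite.

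Local identification of $k+1$ types means that $\dim\operatorname{Sec}_{k+1}V=(k+1)N-1$. In particular $V$ has codimension at least $kN$, and both cited results apply. Generic data from $k$ types lie outside $\operatorname{Sec}_{k-1}V$, which has smaller dimension. Any representation of such data therefore uses $k$ independent points of $V$. They span the same plane as the true points, so they are the true points. Their independence then determines the weights.
\end{proof}

\section{Pairwise Data}\label{sec:pair}

In this section the domain is the edge set of a simple graph $G=(X,E)$, which need not be connected.

\subsection{Identification}

Orient the edges arbitrarily. For $e=xy$, and with $u=\exp(2\theta)$, define
\[
m_e(u)=\frac{u(x)-u(y)}{u(x)+u(y)}=\tanh(\theta_x-\theta_y),\qquad
D_e(u)=\frac{4u(x)u(y)}{(u(x)+u(y))^2}=\operatorname{sech}^2(\theta_x-\theta_y).
\]
Since $2\rho^u(x,\{x,y\})-1=m_e(u)$, the data amount to the vector $\sum_t\alpha_tm(u_t)\in\C^E$. The derivatives of $m$ at $u$ span
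\[
\cT(u)=\bigl\{\bigl(D_e(u)(w_x-w_y)\bigr)_{e=xy}:w\in\C^X\bigr\},
\]
and the image of the Jacobian of $\Phi$ is
\begin{equation}\label{eq:jac}
\cT(u_1)+\dots+\cT(u_k)+\operatorname{span}\{m(u_t)-m(u_k):t<k\}.
\end{equation}

For $F\subseteq E$, let $r(F)$ be the size of a largest forest in $F$. For a subspace $W\subseteq\C^E$, let $W|_F$ be its projection to the coordinates in $F$. Both $r$ and $F\mapsto\dim W|_F$ are rank functions of matroids, and $\dim\cT(u)|_F=r(F)$. The matroid union theorem \citep[see][]{oxley} states that, for matroids on $E$ with rank functions $r_1,\dots,r_p$, the largest union of one independent set from each has size
\[
\min_{F\subseteq E}\bigl(|E\setminus F|+r_1(F)+\dots+r_p(F)\bigr).
\]
In particular, the largest union of $k$ forests has $f_k(E)=|E|-\sigma_k(E)$ edges, where
\[
\sigma_k(E)=\max_{F\subseteq E}\bigl(|F|-k\,r(F)\bigr)
\]
is the \emph{surplus} of $E$. The three steps below compute the dimension of \eqref{eq:jac}.

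\medskip
\noindent\textbf{Step 1: Different trees cannot cancel.} Minors of the Jacobian expand into products of the $D_e$ along forests. The $D_e$ depend on only $N-1$ variables, so they satisfy many algebraic relations. The next result shows that no relation is a linear combination of tree products.

\begin{proposition}[Independence of Trees]\label{prop:trees}
The functions $\prod_{e\in T}D_e$, where $T$ ranges over all trees with vertex set $X$, are linearly independent.
\end{proposition}

\begin{proof}
Suppose $\sum_Tc_T\prod_{e\in T}D_e=0$. Fix a root and set $\theta=0$ there. For $e\in T$, let $A_e$ be the vertex set of the component of $T-e$ that does not contain the root. The differences of $\theta$ along the edges of $T$ are a unimodular system of coordinates. The Fourier transform of $\prod_{e\in T}D_e$ is therefore $\prod_{e\in T}g(\xi(A_e))$, where $g(s)=\pi s/\sinh(\pi s/2)$ and $\xi$ is a vector on $X$ with sum zero.

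The transformed relation extends meromorphically to complex $\xi$. Put $\xi=4\mathrm{i}n+\varepsilon y$, where $n$ and $y$ have sum zero, $n$ is integral and $y$ is generic. As $\varepsilon\to0$ we have $\varepsilon g(\xi(A))\to8\mathrm{i}\,n(A)/y(A)$. Hence
\begin{equation}\label{eq:R}
\sum_Tc_TR_T(n,y)=0,\qquad\text{where}\quad R_T(n,y)=\prod_{e\in T}\frac{n(A_e)}{y(A_e)}.
\end{equation}
This identity is polynomial in $n$, so it holds for all $n$ with sum zero. Each ratio is unchanged when $A_e$ is replaced by its complement, so the root no longer matters.

It suffices to prove the following claim, by induction on $|X|\ge2$. \emph{For any $L\subseteq X$, the functions $R_T$ of the trees whose leaves all lie in $L$ remain linearly independent when $n$ is required to vanish outside $L$.}

The case $|X|=2$ is clear. Let $|X|\ge3$ and take a nontrivial relation. Among the trees with a nonzero coefficient, choose $T$ with the fewest leaves, and shrink $L$ to the leaf set of $T$. A tree with a leaf $v\notin L$ has the factor $n_v=0$ and drops out. By minimality, each remaining tree has leaf set exactly $L$.

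Let $X^\circ=X\setminus L$. For $x\in X^\circ$, let the \emph{cell} $B_x$ consist of $x$ and the leaves attached to $x$ in $T$. Choose $y^0$ such that $y^0(A)=0$ exactly when $A$ is a union of cells, and substitute $y=y^0+\varepsilon y^1$ with $y^1$ generic.

An edge of a remaining tree $T'$ contributes a pole at $\varepsilon=0$ only if its two sides are unions of cells. Deleting all such edges leaves components that are unions of cells. So there are at most $|X^\circ|-1$ such edges, with equality exactly when every cell is connected in $T'$. In that case each $v\in L$, being a leaf of $T'$, is attached to the center $x$ of its cell. Thus $T'$ consists of the leaf edges of $T$ and a tree $T'^\circ$ on $X^\circ$.

Multiplying the relation by $\varepsilon^{|X^\circ|-1}$ and letting $\varepsilon\to0$ gives
\[
\prod_{v\in L}\frac{n_v}{y^0_v}\cdot\sum_{T'}c_{T'}R_{T'^\circ}(\bar n,\bar y)=0,\qquad \bar n_x=n(B_x),\quad\bar y_x=y^1(B_x).
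\]
The sum runs over the trees just described, and $T$ is one of them. The first factor is a nonzero polynomial in $n$ and can be cancelled. If $|X^\circ|=1$, we obtain $c_T=0$. Otherwise let $L^\circ=\{x:|B_x|\ge2\}$. The vector $\bar n$ ranges over all vectors with sum zero supported on $L^\circ$. The trees $T'^\circ$ are distinct. Their leaves lie in $L^\circ$, since any other leaf would be a leaf of $T'$ outside $L$. The induction hypothesis gives $c_T=0$, a contradiction.
\end{proof}

\noindent\textbf{Step 2: Each utility adds a forest.}

\begin{proposition}\label{prop:union}
Let $W\subseteq\C^E$ be any subspace. For generic $u$,
\[
\dim\bigl(W+\cT(u)\bigr)=\min_{F\subseteq E}\bigl(|E\setminus F|+\dim W|_F+r(F)\bigr)=\max\bigl(|B|+|J|\bigr),
\]
where the maximum is over disjoint sets $B,J\subseteq E$ such that $W|_B=\C^B$ and $J$ is a forest.
\end{proposition}

\begin{proof}
The second equality is the matroid union theorem. Projecting to $F$ shows that the dimension is at most the minimum.

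For the reverse bound, take $B$ and $J$ as in the statement. Choose $|B|$ vectors of $W$ that restrict to a basis of $\C^B$. Choose a root in each component of $(X,J)$, and take the $|J|$ vectors of $\cT(u)$ for which $w$ is the indicator of a non-root. Expand the determinant of all these vectors, on the rows $B\cup J$, along the last $|J|$ columns. The result is $\sum_{J'}c_{J'}\prod_{e\in J'}D_e$. Each constant $c_{J'}$ is, up to sign, a minor of the vectors from $W$ times a minor of the incidence matrix. It vanishes unless $J'$ is a forest with exactly one root in each component, and $c_J\ne0$.

Adding a fixed tree on the roots turns these forests into distinct trees on $X$, and it multiplies all the products by the same function. By Proposition~\ref{prop:trees}, the determinant is not identically zero.
\end{proof}

Applying the proposition repeatedly, to $G$ and to its subgraphs, gives
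\begin{equation}\label{eq:known}
\dim\bigl(\cT(u_1)+\dots+\cT(u_k)\bigr)=f_k(E)
\end{equation}
for generic utilities. This settles the case of known weights.

\medskip
\noindent\textbf{Step 3: Each weight adds an edge.} We must rule out that a change of weights is offset by a change of utilities. This requires a further property of the logit form: if $\tanh(s)$ were replaced by $1/s$, rescaling $\theta$ would absorb any weight.

\begin{proposition}\label{prop:cone}
Let $i\ge1$. Suppose a graph $G$ with at least two vertices has $i+1$ edge-disjoint spanning trees, and let $Z\subseteq\C^E$ be a subspace with $\dim Z\le i-1$. Then $m(u)\notin Z+\cT(u)$ for generic $u$.
\end{proposition}

\begin{proof}
Suppose not. Then for generic $u$ there are $z\in Z$ and $w\in\C^X$ with
\begin{equation}\label{eq:z}
z_e=m_e(u)+D_e(u)(w_x-w_y)\qquad\text{for every edge }e=xy.
\end{equation}
If $i=1$, then $z=0$, so $m_e/D_e=\frac14\bigl(u(x)/u(y)-u(y)/u(x)\bigr)$ sums to zero around each oriented cycle. This is false, since $G$ has a cycle and the monomials are distinct.

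Let $i\ge2$. Choose $B\subseteq E$ such that the projection $Z\to\C^B$ is an isomorphism. As $|B|\le i-1$, the graph $G-B$ is connected. I claim that some vertex $v$ is neither an endpoint of $B$ nor a cut vertex of $G-B$.

Take an end block of $G-B$. Let $Y$ be its vertex set without its cut vertex, or without an arbitrary vertex if $G-B$ has no cut vertex, and put $j=|Y|\ge1$. Every spanning tree has at least $j$ edges meeting $Y$. The edges of $G-B$ that meet $Y$ lie in the block. Hence
\[
(i+1)j\le\tfrac12j(j+1)+i-1,\qquad\text{that is,}\qquad\tfrac12j(2i+1-j)\le i-1.
\]
This fails for $1\le j\le2i$. So $j>2i>2|B|$, and $Y$ contains the required vertex $v$.

The graph $G-v$ contains $B$ and a spanning tree disjoint from $B$. By Proposition~\ref{prop:union}, the projections of $Z$ and $\cT(u)$ to $G-v$ generically intersect only in zero. The equations \eqref{eq:z} on $G-v$ therefore determine $z$, and they determine $w$ off $v$ up to an additive constant, which we fix. In particular, neither depends on $s=u(v)$.

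Orient the edges at $v$ away from $v$. For each neighbor $y$, equation \eqref{eq:z} reads
\[
w_v(s)=w_y+\frac{z_{vy}}2+\frac{z_{vy}-1}{4u(y)}\,s+\frac{(z_{vy}+1)u(y)}{4}\,\frac1s .
\]
Comparing coefficients, neither $p=(z_{vy}-1)/u(y)$ nor $q=(z_{vy}+1)u(y)$ depends on $y$. Thus $p\,u(y)^2+2u(y)=q$ for every neighbor $y$. But $v$ has at least $i+1\ge3$ neighbors, and their utilities are generically distinct. A nonzero polynomial of degree at most two cannot have three roots.
\end{proof}

Now take $u_1,u_2,\dots$ with coordinates algebraically independent over $\mathbb Q$. Any statement about ranks that holds for them holds generically, and it survives any permutation of the indices. Write
\[
\cT_t=\cT(u_t),\qquad\hT_t=\cT_t+\C\,m(u_t),\qquad W_i=\hT_1+\dots+\hT_i,\qquad W_0=0.
\]

\begin{proposition}[Unknown Weights]\label{prop:weights}
For every graph and every $i\ge0$,
\[
\dim(W_i+\cT_{i+1})=\min\{|E|,\ f_{i+1}(E)+i\}.
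\]
\end{proposition}

\begin{proof}
The upper bound and the case $i=0$ follow from \eqref{eq:known}. Let $i\ge1$ and assume the statement for $i-1$. After deleting edges, it is enough to show that $\sigma_{i+1}(E)\le i$ implies $W_i+\cT_{i+1}=\C^E$.

The definition of surplus gives $\sigma_i(F)-r(F)\le\sigma_{i+1}(F)$. By the induction hypothesis, every $F\subseteq E$ therefore satisfies
\begin{equation}\label{eq:ind}
\dim(W_{i-1}+\cT_i)|_F+r(F)\ \ge\ \min\{|F|,\ |F|+i-1-\sigma_{i+1}(F)\}\ \ge\ |F|-1.
\end{equation}

Suppose $W_i+\cT_{i+1}\ne\C^E$. By Proposition~\ref{prop:union}, some $F$ has $\dim W_i|_F+r(F)<|F|$. Comparison with \eqref{eq:ind} shows that $\sigma_{i+1}(F)=i$ and $W_i|_F=(W_{i-1}+\cT_i)|_F$. Replace $E$ by a subset of $F$ that attains this surplus. Then $|E|=(i+1)r(E)+i$ and $f_{i+1}(E)=(i+1)r(E)$, so each component of $E$ has $i+1$ edge-disjoint spanning trees. Also,
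\begin{equation}\label{eq:a}
m(u_i)\in W_{i-1}+\cT_i .
\end{equation}
By \eqref{eq:ind} and Proposition~\ref{prop:union}, the space $W_{i-1}+\cT_i+\cT_{i+1}$ has dimension at least $|E|-1=(i-1)(r(E)+1)+2r(E)$. This is the most its summands allow, so
\begin{equation}\label{eq:b}
\text{the sum }\ W_{i-1}+\cT_i+\cT_{i+1}\ \text{ is direct.}
\end{equation}

The next part is the stationarity argument of \citet{adl}. By \eqref{eq:a} and \eqref{eq:b}, exactly one vector $\ell$ of $m(u_i)+\cT_i$ lies in $W_{i-1}$. It spans $\hT_i\cap W_{i-1}$, and it is a rational function of $u_1,\dots,u_i$. If $i\ge2$, let $\ell'$ be the vector obtained when $u_{i+1}$ takes the place of $u_1$. By \eqref{eq:a} applied to $u_{i+1}$, we have $\hT_{i+1}\subseteq W_{i-1}+\cT_{i+1}$. Hence
\[
\ell-\ell'\in\cT_i\cap(W_{i-1}+\cT_{i+1})=0 .
\]
So $\ell$ does not depend on $u_1$. By symmetry it depends on $u_i$ alone, and we write $\ell=\ell(u_i)$.

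Express $\ell(u_i)$ as $\ell_1+\dots+\ell_{i-1}$ with $\ell_t\in\hT_t$. Each $\ell_t$ also lies in the sum of the other $i-1$ spaces among $\hT_1,\dots,\hT_i$, so it is a multiple of $\ell(u_t)$. Therefore $m(u_i)\in Z+\cT_i$, where $Z$ is spanned by $\ell(u_1),\dots,\ell(u_{i-1})$. This space has dimension at most $i-1$ and does not depend on $u_i$. Projecting to one component of $E$ contradicts Proposition~\ref{prop:cone}.
\end{proof}

The three steps yield the main theorem.

\begin{theorem}[Pairwise Identification]\label{thm:pair}
For every graph $G=(X,E)$ and every $k\ge1$, the Jacobian of $\Phi$ has generic rank $\min\{|E|,f_k(E)+k-1\}$. The capacity of $G$ is
\[
\kappa=\min\Bigl\{\tau(G),\ \Bigl\lfloor\frac{|E|+1}{N}\Bigr\rfloor\Bigr\}.
\]
Generically, the identified set of a mixture of $k$ types
\begin{enumerate}
\item contains a continuum if $k>\kappa$,
\item is finite if $k=\kappa$, and
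\item consists only of relabelings if $k<\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:known}, the dimension of \eqref{eq:jac} is at most the stated rank. By Proposition~\ref{prop:weights} with $i=k-1$, the matrix formed by the generators of $\cT_1,\dots,\cT_k$ and by $m(u_1),\dots,m(u_{k-1})$ has a nonzero minor $A$ of that size. Replacing each $m(u_t)$ by $m(u_t)-m(u_k)$ changes this minor to $A+A'$, where every term of $A'$ contains the column $m(u_k)$ once. The substitution $u_k\mapsto1/u_k$ fixes $D(u_k)$ and negates $m(u_k)$, so it turns $A+A'$ into $A-A'$. If $A+A'$ vanished identically, so would $A$. This proves the rank formula.

The rank equals $kN-1$ exactly when $f_k(E)=k(N-1)$ and $|E|\ge kN-1$. This gives $\kappa$ and the first two cases. If $k<\kappa$, then $G$ has two edge-disjoint spanning trees, and Proposition~\ref{prop:global} applies.
\end{proof}

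\subsection{Implications for Design}

The capacity can be computed in polynomial time by the matroid partition algorithm. The weights may be recoverable even when the utilities are not, and they have their own criterion.

\begin{corollary}[Compliance]\label{cor:weights}
Generic data are consistent with finitely many weight vectors if and only if $\sigma_k(E)\ge k-1$. In LAM, compliance is determined up to finitely many values if and only if $G$ is not a union of two forests.
\end{corollary}

\begin{proof}
By \eqref{eq:known}, the map $(\Phi,\alpha)$ has generic rank $f_k(E)+k-1$. This equals the rank of $\Phi$ exactly when $\sigma_k(E)\ge k-1$. If the ranks agree, each $\alpha_t$ is algebraic over the field generated by the data. If they differ, $\alpha$ varies along the generic fiber of $\Phi$.
\end{proof}

The second case of Theorem~\ref{thm:pair} cannot be strengthened to uniqueness. To see this, join a new alternative to $k$ vertices of a large complete graph. The result has capacity $k$, and the next proposition applies to it.

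\begin{proposition}\label{prop:degree}
If $k\ge2$ and some alternative lies in at most $k$ edges, then $G$ does not identify $k$ types.
\end{proposition}

\begin{proof}
If the alternative $v$ has fewer than $k$ neighbors, then $\tau(G)<k$. Suppose its neighbors are $y_1,\dots,y_k$, and normalize utilities at an alternative other than $v$. Give all types equal weights and a common utility $u$ on $X\setminus\{v\}$ with distinct values. As a function of $s_t=u_t(v)$, the $k$ choice probabilities of $v$ have Jacobian proportional to $\det\bigl[u(y_j)/(s_t+u(y_j))^2\bigr]$. This is nonzero at some $s$ with distinct positive entries, because the functions $(\,\cdot+u(y_j))^{-2}$ are linearly independent.

Exchanging $s_1$ and $s_2$ gives a second regular solution with the same data. By the implicit function theorem, every nearby mixture has the same data as another that differs from it only at $v$. When the weights are distinct, the two are not relabelings of each other.
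\end{proof}

\begin{corollary}[Random Comparisons]
Fix $k\ge2$, and add the binary menus one at a time in uniformly random order. With probability tending to one as $N\to\infty$, the first graph that identifies $k$ types is the first in which every alternative lies in at least $k+1$ menus.
\end{corollary}

\begin{proof}
No earlier graph works, by Proposition~\ref{prop:degree}. With probability tending to one, the first graph of minimum degree $k+1$ has $k+1$ edge-disjoint spanning trees \citep{ps}. It also has order $N\log N$ edges, so $\kappa\ge k+1$.
\end{proof}

\begin{example}
Suppose $b\ge2$ benchmark alternatives are each compared with all $N-b$ others, where $N\ge b^2-1$. This complete bipartite graph has $\tau=\lfloor b(N-b)/(N-1)\rfloor$ \citep[see][]{palmer}, so $\kappa=b-1$. In LAM, two benchmarks do not even determine compliance. Three determine all parameters up to finitely many values, and four determine them up to the label swap.

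Suppose instead that each of many prompts has its own four responses, and all six pairs are observed for every prompt. The graph is a union of two forests, so no number of prompts reveals compliance. One prompt with five responses and all ten pairs leaves only finitely many values.
\end{example}

\section{Complete Data}\label{sec:full}

Now let every nonempty subset of $X$ be a menu. Regard $\rho^u$ as a vector with one block $u|_S/u(S)\in\C^S$ for each menu $S$. It lies in the space $\cA$ of vectors whose blocks all have the same sum. Let $\cU(u)\subseteq\cA$ be spanned by $\rho^u$ and its derivatives. Then $k$ types are locally identified exactly when $k$ generic spaces $\cU(u_t)$ span $kN$ dimensions.

Let $H_S$ be the space of vectors on $S$ with sum zero, placed in block $S$ when viewed inside $\cA$. A \emph{split} is a partition $P=\{S,S^c\}$ of $X$ into two nonempty sets, and $H_P=H_S\oplus H_{S^c}$ has dimension $N-2$. A split is \emph{trivial} if one side is a singleton. Two splits \emph{cross} if each side of one meets both sides of the other.

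There are $2^{N-1}-1$ splits, and $H_X\oplus\bigoplus_PH_P$ is a hyperplane in $\cA$. Thus $\dim\cA=(N-2)2^{N-1}+2$, and the capacity is at most
\[
k^*=\Bigl\lfloor\frac{\dim\cA}N\Bigr\rfloor=2^{N-1}-R,\qquad\text{where}\quad R=\Bigl\lceil\frac{2^N-2}N\Bigr\rceil .
\]
To attain this bound, I reserve a set $\cR$ of $R$ splits. One type is matched with the menu $X$, and the other $k^*-1$ types are matched with the unreserved splits. Rank cannot increase in a limit, so it is enough to prove independence after moving the types to special positions.

\medskip
\noindent\textbf{Step 1: Let each type absorb its split.} Write $\mathbf e_x$ for the indicator of $x$. For the first type take $u=c+\varepsilon\mathbf e_x$, with $c\in H_X$ generic, and let $\varepsilon\to0$. For $\delta\in H_X$, the vector $\varepsilon\partial_\delta\rho^u$ tends to $\delta$ in block $X$. The vector $\partial_\varepsilon(\varepsilon\rho^u)$ tends to some $q$ whose blocks sum to one. We may therefore replace $\cU(u)$ by $U_0=H_X\oplus\C q$, and identify $\cA/U_0$ with $\bigoplus_PH_P$.

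For the type matched with $P=\{S,S^c\}$, where $|S|\le|S^c|$, pick $x\in S$, $y\in S^c$ and generic vectors $a\in H_S$, $b\in H_{S^c}$, extended by zero to $X$. Take
\[
u=s(a+\varepsilon\mathbf e_x)+(b+\varepsilon\mathbf e_y).
\]
If $S=\{x\}$, use $a=\mathbf e_x$ and omit the term $\varepsilon\mathbf e_x$. For generic $s$, every block other than $S$, $S^c$ and $X$ is regular at $\varepsilon=0$.

Work modulo $U_0$. The vectors $s\varepsilon\partial_\delta\rho^u$ for $\delta\in H_S$, and $\varepsilon\partial_\delta\rho^u$ for $\delta\in H_{S^c}$, tend to $\delta$ in its own block. These limits span $H_P$. The vectors $\partial_\varepsilon(\varepsilon\rho^u)$ and $\partial_s\rho^u$ also converge, because their blocks $S$ and $S^c$ are constant. Modulo $H_P$, their limits are $\gamma_P(s)$ and $\gamma_P'(s)$, where $\gamma_P(s)$ is the class of $\rho^{sa+b}$. This class is well defined, since the three exceptional blocks enter it only through their sums, which equal one.

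It therefore suffices to find numbers $s_P$ such that the $2(k^*-1)$ vectors
\begin{equation}\label{eq:goal}
\gamma_P(s_P),\ \gamma_P'(s_P)\quad(P\notin\cR)\qquad\text{are independent in}\quad Q=\bigoplus_{P'\in\cR}H_{P'} .
\end{equation}
Indeed, the total dimension is then $N+(k^*-1)(N-2)+2(k^*-1)=k^*N$.

\medskip
\noindent\textbf{Step 2: Reduce to an assignment problem.} An \emph{assignment} sends each unreserved split to two distinct reserved splits, subject to three rules:
\begin{itemize}
\item a nontrivial split is sent only to splits that it crosses;
\item each reserved split receives at most $N-2$ splits;
\item for each side $S'$ of a reserved split, at most $|S'|-1$ of the trivial splits it receives have their singleton in $S'$.
\end{itemize}

\begin{proposition}\label{prop:res}
If an assignment exists, then \eqref{eq:goal} holds for generic choices.
\end{proposition}

\begin{proof}
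Let $Z_P\subseteq Q$ be the span of the rational curve $\gamma_P$. It contains the residues of the curve. I associate a residue with each reserved split $P'=\{S',S'^c\}$ to which $P=\{S,S^c\}$ is sent.

Suppose $S=\{x\}$, and label the sides of $P'$ so that $x\in S'$. Block $S'$ has a pole at $s=-b(S')$, and no other block does. The residue is $(s\mathbf e_x+b)|_{S'}$, a generic vector of $H_{S'}$.

Suppose $P$ crosses $P'$. The indicator of $S'$ is nonconstant on both $S$ and $S^c$. If the linear form $u\mapsto u(S'')$ on $H_P$ is a nonzero multiple of $u\mapsto u(S')$, the multiple must therefore be $\pm1$, and $S''$ must be $S'$ or $S'^c$. It follows that only these two blocks have a pole at $s=-b(S')/a(S')$. With $u=sa+b$, the residue is $(u|_{S'},-u|_{S'^c})/a(S')$. As $a$ and $b$ vary, $u$ is a generic vector with sum zero on each of $S$, $S^c$, $S'$ and $S'^c$. So, up to scale, the residue is a generic vector of the hyperplane
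\[
K_P=\{(z,z')\in H_{S'}\oplus H_{S'^c}:z(S\cap S')=z'(S\cap S'^c)\}.
\]
This hyperplane contains neither $H_{S'}$ nor $H_{S'^c}$. Different splits $P$ give different hyperplanes, by the same argument with $P$ and $P'$ exchanged.

The residues sent to a given $P'$ are generically independent. Those from trivial splits are independent by the third rule. Add the others one at a time. By the second rule, the earlier vectors span at most $N-3$ dimensions. A generic vector of $K_P$ can lie in their span only if that span equals $K_P$. It does not, because the first vector is generic in a subspace not contained in $K_P$.

Hence all $2(k^*-1)$ chosen residues are independent. Writing $Z_I=\sum_{P\in I}Z_P$, we get $\dim Z_I\ge2|I|$ for every set $I$ of unreserved splits.

A curve that is everywhere proportional to its derivative spans at most one dimension. Applying this modulo $Z_I$ gives, for $P\notin I$ and generic $s_P$,
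\[
\dim\bigl(Z_I+\operatorname{span}\{\gamma_P(s_P),\gamma_P'(s_P)\}\bigr)=\min\{\dim Z_I+2,\ \dim(Z_I+Z_P)\}\ge2|I|+2 .
\]
So these two vectors are independent, and modulo them the remaining curves satisfy the same inequalities. Induction completes the proof.
\end{proof}

\noindent\textbf{Step 3: Construct the assignment.}

\begin{proposition}\label{prop:assign}
For every $N\ge3$, some set of $R$ reserved splits admits an assignment.
\end{proposition}

\begin{proof}
Let $X=\{1,\dots,N\}$, and name a split by one of its sides. For $N\le5$ the following table gives an assignment. In its last row, $i$ runs over $1,\dots,4$, and addition is modulo $4$.
\begin{center}
\begin{tabular}{c|l|l}
\toprule
$N$&Reserved splits&Assignment\\
\midrule
3&$12,\ 13$&$1\to12,13$\\
4&$12,\ 13,\ 14,\ 4$&$1\to12,14;\quad2\to13,14;\quad3\to12,13$\\
5&all pairs in $\{1,2,3,4\}$&$5\to13,24;\quad i\to\{i+1,i+2\},\{i+2,i+3\};$\\
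&&$\{i,5\}\to\{i,i+1\},\{i,i+2\}$\\
\bottomrule
\end{tabular}
\end{center}

Let $N\ge6$. Call a split \emph{balanced} if its sides have sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. A nontrivial split fails to cross a balanced split only if its smaller side lies inside one side of the latter. A balanced split thus crosses all but at most
\[
\nu=2^{\lfloor N/2\rfloor}+2^{\lceil N/2\rceil}-N-4
\]
of the other nontrivial splits. Moreover, if every pair of alternatives is separated by at least $h$ members of a family $\cB$ of balanced splits, then every nontrivial split crosses at least $h$ members. Choose $\cB$ as follows.
\begin{itemize}
\item For $N=6$, take all ten balanced splits, so that $h=6$.
\item For $N=7$, take $R=18$ triples that include the two Fano planes $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ modulo $7$. Each plane separates every pair four times, so $h=8$ works.
\item For $N\ge8$, there are at least $2^{N-1}/\sqrt{2N}\ge2^N/N$ balanced splits, and each pair is separated by more than half of them. Draw $R$ of them without replacement. By the inequality of \citet{hoeff}, a given pair is separated at most $R/4$ times with probability at most $e^{-R/8}$. Since $\binom N2e^{-R/8}<1$, some draw allows $h=\lfloor R/4\rfloor+1$.
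\end{itemize}
Put $\cR=\cB$. When $N=6$ we have $R=11$, so we also reserve one more nontrivial split, which receives nothing. In every case $(N-2)|\cB|\ge2(k^*-1)$.

Send the $N$ trivial splits to members of $\cB$ in cyclic order, two members each. No member receives more than two, or more than one if $N\ge7$, so the third rule holds. For $J\subseteq\cB$, let $g(J)$ be the total room left in $J$ under the second rule. Let $n=k^*-1-N$ be the number of unreserved nontrivial splits. For each of them, let $d_P(J)$ count the members of $\cB\setminus J$ that it crosses. By the max-flow min-cut theorem, the assignment can be completed if
\begin{equation}\label{eq:hall}
g(J)\ge\sum_P\max\{0,\,2-d_P(J)\}\qquad\text{for all }J\subseteq\cB .
\end{equation}

For $J=\cB$, this is the inequality $g(\cB)\ge2n$ already obtained. If $J$ omits one member, the left side is at least $2n-(N-2)$ and the right side is at most $n+\nu$. This suffices, since $n-\nu\ge N-2$ for $N\ge6$.

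If $J$ omits at least two members, the right side is at most $2\nu$, and it is zero unless $|J|\ge h-1$. For $|J|\ge h-1$ we have the following bounds.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
\toprule
$N$&6&7&8&9&$\ge10$\\
\midrule
$g(J)$ is at least&13&28&40&84&$\lfloor R/4\rfloor(N-3)\ge2^N/6-N$\\
$2\nu$ is at most&12&26&40&70&$5\cdot2^{N/2}-N$\\
\bottomrule
\end{tabular}
\end{center}
So \eqref{eq:hall} holds in every case.
\end{proof}

\begin{theorem}[Identification from Complete Data]\label{thm:full}
When all menus over $N\ge3$ alternatives are observed, the capacity is
\[
\kappa=2^{N-1}-\Bigl\lceil\frac{2^N-2}{N}\Bigr\rceil .
\]
Generically, the identified set of a mixture of $k$ types contains a continuum if $k>\kappa$, is finite if $k=\kappa$, and consists only of relabelings if $k<\kappa$.
\end{theorem}

\begin{proof}
Step 1 and Propositions~\ref{prop:res} and~\ref{prop:assign} show that the upper bound $k^*$ is attained. The binary menus form a complete graph, so Proposition~\ref{prop:global} gives the last claim.
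\end{proof}

\begin{example}
The table compares the capacity of all binary menus, which is $\lfloor(N-1)/2\rfloor$, with that of all menus.
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c|c}
\toprule
$N$&3&4&5&6&7&8&10\\
\midrule
All binary menus&1&1&2&2&3&3&4\\
All menus&2&4&10&21&46&96&409\\
\bottomrule
\end{tabular}
\end{center}
The four alternatives with which \citet{sul} identifies two types in fact identify three, and five alternatives identify nine.
\end{example}

\section{Conclusion}\label{sec:conc}

This paper determines how many Luce types can be generically recovered, up to finitely many possibilities, from any collection of binary menus and from the collection of all menus. With binary menus, each utility needs a spanning tree and each free weight needs one more comparison. With all menus, the only limit is the number of observed probabilities, which grows exponentially in the number of alternatives. Below these limits the types and their weights are unique up to labels. Deciding which type belongs to the principal still requires outside information.

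Two questions remain open. The first is when uniqueness holds at exactly $k=\kappa$. It fails for the graphs of Proposition~\ref{prop:degree}, while \citet{zhang} show that it holds for two types on the complete graphs with five and six vertices. The second is to find the capacity of an arbitrary incomplete domain that includes larger menus.

\end{document}
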